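\documentclass[nofootinbib]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dev}{\mathrm{dev}}

\begin{document}

\title{\bf Simplicity in polyhedral phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simplicity constraints are meant to select the geometric configurations in the phase space of lattice $BF$ theory. Dittrich and Ryan showed that their primary and secondary constraints do so on triangulations, and described the reduced phase space for the boundary of a 4-simplex. Here the same constraints are imposed on complexes of convex polyhedra. They are solved for every simple complex, that is, every complex dual to a triangulation of a closed oriented 3-manifold.

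More precisely, the solutions form a smooth manifold whose symplectic potential is $\sum_f A_f\,d\theta_f$ for every value of the Barbero--Immirzi parameter. The reduced phase space has two dimensions per face. On hyperbolic manifolds the areas determine the polyhedra uniquely, through a convex minimisation. We compute the codimension of the Regge geometries and show that all of them embed, after passing to the universal cover, as locally convex hypersurfaces in flat four-dimensional space. Finally, we give a combinatorial condition under which the constraints force shape matching on an arbitrary complex. On a simple complex they do so if and only if the dual triangulation is a stacked sphere.
\end{abstract}

\maketitle

\section{Introduction}

The states of loop quantum gravity live on graphs with nodes of any valence. Classically, each node carries a convex polyhedron and each link a shared face \cite{FS,BDS}. Spin foam amplitudes have been extended to such graphs \cite{KKL}. The simplicity constraints on which they rest, however, were designed for simplices, and one has to ask what they accomplish on other cells.

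For triangulations, the canonical form of this question was treated by Dittrich and Ryan \cite{DR1,DR2}. Their primary constraints equate self-dual and anti-self-dual fluxes, and their secondary constraints make the spatial connection Levi-Civita. The main result of \cite{DR2} is that these constraints imply the gluing conditions of \cite{DS}, and therefore leave only Regge geometries. For the boundary of a 4-simplex they leave a 20-dimensional phase space of areas and 4d-dihedral angles. The Dirac brackets were studied in \cite{DR3}, and a dynamical origin for the gluing conditions was found in \cite{AS}.

Beyond triangulations much less is established. Polygons with equal areas and angles need not be congruent. Such mismatches occur in spin foam asymptotics \cite{BS,DFSS,DoS}, where they have been traced to missing volume constraints \cite{BB}. Don\`a, Fanizza, Sarno and Speziale called the resulting configurations conformal twisted geometries and left their dimension open \cite{DFSS}. For the boundary of a simple 4-polytope with $C$ cells and $F$ faces, Assanioussi and Bahr subtracted equations from unknowns to estimate that there are $F$ parameters and $F-4C+10$ missing constraints \cite{AB}. These works concern vertex amplitudes and do not determine a reduced phase space.

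In this work we carry out the reduction for all \emph{simple} complexes, those in which three cells meet at each edge and four at each vertex. Generic Voronoi decompositions are of this kind, and so is the boundary of the 4-simplex. Let $K$ be a simple complex with $C$ cells and $F$ faces on a closed, connected, oriented 3-manifold $M$, and let $\Delta$ be its dual triangulation. Suppose that the constraints of \cite{DR2} have a solution whose polyhedra have the combinatorial types prescribed by $K$. Then $M$ is spherical, flat or hyperbolic, and the following statements hold.

\begin{description}
\item[Result 1.] Modulo gauge, these solutions form a smooth manifold $\cA\times(S^1)^F$. Here $\cA$ is the space of conformal twisted geometries and there is one angle $\theta_f$ per face. The symplectic potential restricts to $\sum_fA_f\,d\theta_f$, where $A_f$ is the area. The dimension of $\cA$ is $F$, except for flat $M$, where one adds the number of flat moduli modulo scale.

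\item[Result 2.] If $M$ is hyperbolic, the areas are global coordinates on $\cA$. If $M$ is flat, the areas and the flat moduli are global coordinates. If $M$ is spherical, the areas are local coordinates on a dense open subset. The reduced phase space thus has dimension $2F$, with $A_f$ conjugate to $\theta_f$.

\item[Result 3.] The Regge geometries form a (possibly empty) submanifold $\cR\subset\cA$, whose codimension is given by \eqref{codim}. For $M=S^3$ this is $F-4C+10$. The universal cover of every Regge geometry is a locally convex hypersurface in a flat four-dimensional space. If $M$ is not flat, imposing full shape matching leaves, at generic points, a reduced phase space of dimension $2\dim\cR$.

\item[Result 4.] The constraints imply shape matching, that is $\cA=\cR$, if and only if $\Delta$ is a stacked sphere.
\end{description}

A stacked sphere is obtained from the boundary of a 4-simplex by repeatedly subdividing a tetrahedron into four. The `if' part of Result 4 follows from a criterion, valid on arbitrary complexes, that includes the triangulated case of \cite{DR2}.

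\vspace{0.3cm}

The basic idea is as follows. At a vertex of a simple complex, the six face angles define a metric on a four-dimensional space spanned by the four edges. Angle matching glues these spaces together without curvature. The normals of the cells then become the vertices of a geodesic triangulation, and the Gau\ss\ constraint says that the areas are tensions holding this triangulation in equilibrium. All counting problems become linear.

Several ingredients have precedents. That angle matching gives one 4d-dihedral angle per face was shown in \cite{DFSS,DoS}. In the dual language of angle structures, Luo \cite{Luo} showed that local maxima of a volume functional yield either a metric of constant curvature or a normal surface of positive Euler characteristic. Section \ref{three} and the first step of Section \ref{fold} follow his reasoning, and we use the resulting list of manifolds only as a tool. Counting equilibrium tensions by rigidity is standard \cite{Kalai}, as is the lifting of simple Euclidean tilings to convex hypersurfaces \cite{Aur}.

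Section \ref{setup} fixes the phase space. Section \ref{gvar} imposes the constraints on an arbitrary complex. Section \ref{ginv} proves Results 1--4, except for two steps. One concerns folded configurations and is given in Section \ref{fold}, and the other is in Appendix \ref{app}. We close with a discussion in Section \ref{disc}.

\section{Passing from the simplicial to the polyhedral}
\label{setup}

Let $K$ be a regular cell decomposition of $M$ whose cells have the combinatorial types of convex polyhedra. Two cells meet, if at all, in one common face, edge or vertex. We label cells by $i,j$ and faces by $f=ij$. We call $K$ simple if it is dual to a simplicial complex $\Delta$.

As in \cite{DR2}, each face carries fluxes $x_{ij\pm}\in\R^3$ and holonomies $m_{ji\pm}\in\SO(3)$ in the two chiral sectors. The matching and Gau\ss\ constraints are
\be\label{gauss}
m_{ij\pm}=m_{ji\pm}^{-1},\qquad x_{ji\pm}=-m_{ji\pm}\,x_{ij\pm},\qquad \sum_jx_{ij\pm}=0 .
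\ee
Identify $\mathfrak{so}(3)$ with $\R^3$. Up to an overall sign convention, the time-gauge Poisson brackets of \cite{DR2} come from the potential
\be\label{pot}
\Theta=\sum_\pm\kappa_\pm\sum_{f=ij}x_{ij\pm}\cdot\big(m_{ji\pm}^{-1}\,dm_{ji\pm}\big),
\qquad \kappa_\pm=\pm\frac{\gamma\pm1}{2\gamma},
\ee
where $\gamma$ is the Barbero--Immirzi parameter. Note that $\kappa_+-\kappa_-=1$ and $\kappa_++\kappa_-=1/\gamma$.

We shall use Minkowski's theorem in the following form \cite{Schneider}. Distinct unit vectors that span $\R^3$, with positive weights that close, are the outward normals and face areas of a convex polyhedron, unique up to translation. Near a polyhedron with trivalent vertices, the combinatorial type is constant and the polyhedron depends smoothly on these data.

\section{Gauge-variant analysis}
\label{gvar}

\subsection{Primary and secondary constraints}

In time-gauge the primary constraints read
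\be
x_{ij+}=x_{ij-}=:A_{ij}\,n_{ij},\qquad A_{ij}>0,\quad |n_{ij}|=1 .
\ee
By \eqref{gauss}, $A_{ij}=A_{ji}$ and each cell carries a convex polyhedron $P_i$. We restrict throughout to configurations in which $P_i$ has the labelled, oriented combinatorial type of the cell $i$. For tetrahedra this is 3d non-degeneracy together with a consistent orientation. For simple complexes it is an open condition.

Let $e$ be an edge of the face $ij$. There is a unique rotation $\Gamma^e_{ji}$ that takes $n_{ij}$ to $-n_{ji}$ and takes the direction of $e$ in $P_i$ to its direction in $P_j$. This is the discrete Levi-Civita transport of \cite{DR2}. The secondary constraints of that paper are
\be\label{sec}
(\Gamma^e_{ji})^{-1}m_{ji+}\,(\Gamma^e_{ji})^{-1}m_{ji-}=\mathrm{id}\qquad\text{for every edge $e$ of every face $ij$.}
\ee

The argument of \cite{DR2} applies to polygons as it stands. Write $m_{ji\pm}=\Gamma^e_{ji}R(\theta^e_\pm)$, where $R$ is a rotation about $n_{ij}$. Then \eqref{sec} says $\theta^e_++\theta^e_-=0$ modulo $2\pi$. For consecutive edges $e,e'$ one has $\Gamma^{e'}_{ji}=\Gamma^e_{ji}R(\delta)$, where $\pm\delta\in(-\pi,\pi)$ is the difference between the angles that $P_i$ and $P_j$ assign to their common corner. Comparing the constraints for $e$ and $e'$ gives $2\delta=0$ modulo $2\pi$, so $\delta=0$.

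Hence \eqref{sec} holds exactly when all face angles match and
\be\label{hol}
m_{ji\pm}=\Gamma_{ji}\,R(\pm\theta_f),\qquad\theta_f\in S^1 ,
\ee
with $\Gamma_{ji}$ independent of the edge. Let $\cA$ be the space of collections $(P_i)$ with matching face areas and face angles, up to motions of each $P_i$. The constraint surface modulo gauge is then $\cA\times(S^1)^F$. Let $\cR\subset\cA$ be the subset on which the edge lengths match as well.

\subsection{When angle matching forces shape matching}
\label{suff}

We begin with a fact about polygons. \emph{Suppose two convex polygons have the same edge normals and the same area, and that their edge lengths agree on all but at most three edges. Then they are congruent.}

To see this, let $\nu_a,\nu_b,\nu_c$ be the normals of three edges that include the exceptional ones, and let $\delta_a,\delta_b,\delta_c$ be the differences in length. Both polygons close, so $\sum\delta_e\nu_e=0$. Three distinct unit normals span the plane. If $\delta\neq0$, this is therefore their only linear relation, up to scale.

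Interpolate linearly between the support numbers $h_e$ of the two polygons. The intermediate polygons are convex and have the same edge normals, and the derivative of their area is $\sum h_e\delta_e$. By Rolle's theorem this vanishes for one of them. For that polygon the three equations $\nu_e\cdot x=h_e$ have a common solution. But no point lies on three distinct edge lines of a convex polygon. Hence $\delta=0$.

\vspace{0.3cm}

Now order the faces of $K$. Call an edge of $f$ \emph{settled for $f$} if $f$ is the last face that contains it, and let $k_f$ count the edges of $f$ that are not settled. We claim:
\begin{quote}
\emph{If $k_f\le3$ for all faces, then $\cA=\cR$. In general, $\cR$ is cut out of $\cA$ by matching the lengths of any $k_f-3$ unsettled edges on each face with $k_f>3$.}
\end{quote}
Proceed by induction along the order. The cells around an edge form a cycle. If its length matches across all faces of this cycle but one, it also matches across the last. So the settled edges of $f$ already match. At most three edges remain, and the fact about polygons completes the step.

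On a triangulation every order has $k_f\le3$, and we recover the sufficiency of the constraints proved in \cite{DR2}.

Next let $K$ be dual to a stacked sphere. Number the vertices of $\Delta$ in their order of creation, so that each has at most four earlier neighbours. Order the edges of $\Delta$, which are the faces of $K$, by decreasing larger endpoint. Take a face $ij$ with $i<j$. Its edges correspond to the triangles $ijk$. If $k>j$, then $ik$ and $jk$ precede $ij$, so this edge is settled. At most three values of $k$ are smaller than $j$. Thus $k_f\le3$ and $\cA=\cR$, which is one half of Result 4.

\section{Gauge-invariant phase space}
\label{ginv}

From now on $K$ is simple. Its cells, faces, edges and vertices are labelled by the vertices $i$, edges $ij$, triangles $ijk$ and tetrahedra $\sigma=ijkl$ of $\Delta$. We write $G=\pi_1(M)$.

\subsection{Four-dimensional variables}
\label{unfold}

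Fix a point of $\cA$. Four edges leave the vertex $\sigma$. Let $V_\sigma$ be the vector space with basis $u_i,u_j,u_k,u_l$, where $u_l$ stands for the edge $ijk$. Define a symmetric bilinear form $g$ by declaring these to be unit vectors, with $g(u_k,u_l)$ the cosine of the angle of the face $ij$ at $\sigma$. Angle matching makes this unambiguous.

Sending the three unit edge vectors of $P_i$ at this corner to $u_j,u_k,u_l$ defines an isometric embedding $e_i:\R^3\to V_\sigma$. Call its image $H_i$. On the plane of the face $ij$ we have $e_j\Gamma_{ji}=e_i$.

Let $\sigma'=ijkl'$ be the other end of the edge $ijk$. Take the unit vector along this edge and, in each of its three faces, the inward unit vector perpendicular to it. These four vectors give a basis of $V_\sigma$, and likewise of $V_{\sigma'}$. Each of $H_i,H_j,H_k$ is spanned by three of them, and any two of them lie in one of these hyperplanes. Identifying the two bases therefore gives an isometry $V_\sigma\to V_{\sigma'}$ that is compatible with $e_i$, $e_j$ and $e_k$.

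Transport around the boundary of the face $ij$ fixes $H_i$ and $H_j$ pointwise. These hyperplanes span $V_\sigma$, so the transport is trivial. On the universal cover $\widetilde M$ we may thus identify all the $V_\sigma$ with a single space $(V,g)$. We obtain a representation $\rho:G\to GL(V)$ that preserves $g$, and one embedding $e_i$ for each cell of the cover.

Let $N_i\in V^*$ be a covector with kernel $H_i$ and $N_i(u_i)<0$. For each neighbour $j$ in $\sigma$, its restriction to $H_j$ is a positive multiple of $n_{ji}$. Two adjacent tetrahedra at $i$ share such a neighbour, so the ray of $N_i$ does not depend on $\sigma$. Finally, let $B_{ij}\in\Lambda^2(H_i\cap H_j)$ be the image of the oriented area bi-vector of the face $ij$ of $P_i$. Then
\be\label{clos}
B_{ji}=-B_{ij},\qquad\sum_jB_{ij}=0 .
\ee

Conversely, consider $\rho$-equivariant data $(N,B,g)$ satisfying \eqref{clos}, with each $N_i$ given up to positive scale. Call them \emph{admissible} if:
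\begin{enumerate}
\item the four covectors of each tetrahedron are independent;
\item for each $i$, the $B_{ij}$ are the oriented area bi-vectors of a convex polyhedron in $H_i=\ker N_i$, of the type of the cell $i$, with outward conormals $N_j|_{H_i}$;
\item $g$ is positive definite on each $H_i$.
\end{enumerate}
These conditions are open, and only the last involves $g$. The two copies of the face $ij$ have equal areas. They also have equal angles, because both are cut out of the plane $H_i\cap H_j$ by the same covectors $N_k$. So admissible data define a point of $\cA$, and the construction above returns the data. Hence \emph{$\cA$ is the set of admissible $(\rho,N,B,g)$ modulo $GL(V)$}.

\subsection{Restrictions imposed on the manifold}
\label{three}

Let $S^3$ be the sphere of rays in $V^*$. Choose the $N_i$ equivariantly and extend linearly over the simplices to get a map $\dev:\widetilde M\to S^3$. Modulo $N_i$, the cones around the vertex $i$ form the normal fan of $P_i$. So $\dev$ is injective on each open star, and is a local homeomorphism.

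Since $g$ is positive on a hyperplane, it is positive definite, Lorentzian, or positive semi-definite with a one-dimensional kernel. In the last two cases, the covectors with $g$-positive kernel form two opposite convex open sets $\Omega_\pm\subset S^3$. These are the two time cones, or two hemispheres. We call the configuration \emph{folded} if the $N_i$ visit both. If it is not folded, we may suppose that they all lie in $\Omega_+$.

\begin{description}
\item[Positive definite $g$.] The round metric pulls back to $M$ and is complete there. So $\dev$ is a homeomorphism and $G$ is finite.

\item[Lorentzian $g$, not folded.] Here $\Omega_+$ is hyperbolic space. The same argument shows that $\dev$ is a homeomorphism onto it, so $M$ is hyperbolic.

\item[Degenerate $g$, not folded.] Here $\Omega_+$ is a Euclidean space on which $G$ acts by similarities. We show below that $M$ is flat and that $\dev$ is a homeomorphism onto $\Omega_+$.

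\item[Folded.] We show in Section \ref{fold} that $\dev$ is a homeomorphism onto $S^3$. So $G$ is again finite and $M$ is spherical.
\end{description}

In the first three cases, restriction to $H_i$ identifies the tangent space at $N_i$ with $H_i^*$, and the geodesic from $N_i$ to $N_j$ starts in the direction $n_{ij}$. Let $d_f(N)$ be its length. The Gau\ss\ constraint then says precisely that $N$ is a critical point of
\be\label{S}
S_A(N)=\sum_fA_f\,d_f(N)
\ee
among equivariant configurations.

It remains to treat the degenerate case. Write $p_i\in\R^3$ for the points $N_i$. By Fried's theorem \cite{Fried}, a closed similarity manifold is either complete and Euclidean, or its holonomy fixes a point and its developing map covers the complement of that point. Suppose the latter holds, put the point at the origin, and let $\hat p_i=p_i/|p_i|$. The numbers $n_{ij}\cdot(\hat p_j-\hat p_i)$ are $G$-invariant. They are non-negative, because
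\be
(p_j-p_i)\cdot(\hat p_j-\hat p_i)=(|p_i|+|p_j|)(1-\hat p_i\cdot\hat p_j).
\ee
On the other hand, the Gau\ss\ constraint gives
\be
\sum_{f=ij}A_f\,n_{ij}\cdot(\hat p_j-\hat p_i)=-\sum_i\hat p_i\cdot\sum_jA_{ij}n_{ij}=0 .
\ee
So all the $\hat p_i$ coincide, which is impossible for non-degenerate tetrahedra. Hence $M$ is flat.

\vspace{0.3cm}

In every case \emph{the conjugacy class of $\rho$ is locally constant on $\cA$}. A finite group has finitely many classes of representations on $V$, distinguished by their characters. For hyperbolic $M$ there is one class by Mostow rigidity. For flat $M$ there is one class by Bieberbach's theorem that isomorphic crystallographic groups are affinely conjugate \cite{Ratcliffe}. From now on we fix $\rho$, and let $Z$ be its centraliser in $GL(V)$.

\subsection{Dimension of the constraint surface}
\label{dimension}

Put
\be
\lambda=\dim(\Lambda^2V^*)^G,\qquad s=\dim(\mathrm{Sym}^2V^*)^G .
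\ee
The rays $N_i$ contribute $3C$ parameters and $g$ contributes $s$. Each $B_{ij}$ lies on a line, and \eqref{clos} is the kernel of a linear map from $\R^F$ to $\bigoplus_i\Lambda^2H_i\cong\R^{3C}$.

This map has constant rank. A linear relation among its equations is an equivariant family of two-forms $\beta_i$ on the $H_i$ that agree on the planes $H_i\cap H_j$. At a vertex $\sigma$, each of the six basis bi-vectors $u_a\wedge u_b$ lies in exactly one such plane. The four $\beta_i$ at $\sigma$ are therefore the restrictions of a unique two-form on $V$. Any three of them determine that form, so adjacent vertices give the same one. The relations are thus the invariant two-forms on $V$, and the solutions of \eqref{clos} form a vector bundle of rank $F-3C+\lambda$.

The admissible data consequently form a manifold of dimension $F+\lambda+s$. The group $Z$ acts on it freely and properly, since it does so on the frames $(u_i,u_j,u_k,u_l)$ of a fixed tetrahedron. The quotient is embedded in the space of area-matched polyhedra. Indeed, in that frame the construction of Section \ref{unfold} is given by smooth functions of the normals and areas. These functions extend to nearby configurations if we read the angles of each face from one chosen cell. Therefore $\cA$ is a manifold, with
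\be
\dim\cA=F+\lambda+s-\dim Z .
\ee

If $M$ is spherical or hyperbolic, $\rho$ preserves a non-degenerate form. Then $\mathrm{End}\,V\cong\Lambda^2V^*\oplus\mathrm{Sym}^2V^*$ as representations, so $\dim Z=\lambda+s$ and $\dim\cA=F$.

If $M$ is flat, write $V^*=\R^3\oplus\R$. A translation $a$ acts by $(v,w)\mapsto(v+wa,w)$. Invariance under the lattice confines invariant tensors to $\Lambda^2\R^3$ and $\mathrm{Sym}^2\R^3$, and confines $Z$ to scalars times translations. Let $b$ be the dimension of the space of invariant translations. Since the point group lies in $\SO(3)$, we find $\lambda=b$ and $\dim Z=1+b$. Hence $\dim\cA=F+s-1$, and $s-1$ is the number of flat moduli modulo scale.

\subsection{Symplectic structure}

For each face choose orthonormal vectors $t_1,t_2$ in its plane in $P_i$, with $t_1\times t_2=n_{ij}$. In $P_j$ use $t_1'=\Gamma_{ji}t_1$ and $t_2'=-\Gamma_{ji}t_2$, so that $t_1'\times t_2'=n_{ji}$. Put $\omega_{ij}=t_2\cdot dt_1$ and $\omega_{ji}=t_2'\cdot dt_1'$. For $m=m_{ji\pm}$ as in \eqref{hol},
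\be
n_{ij}\cdot(m^{-1}dm)=(mt_2)\cdot d(mt_1)-t_2\cdot dt_1=\pm d\theta_f-\omega_{ij}-\omega_{ji}.
\ee
Inserting this in \eqref{pot} gives
\be\label{pot2}
\Theta=\sum_fA_f\,d\theta_f-\frac1\gamma\sum_{f=ij}A_f\,(\omega_{ij}+\omega_{ji}).
\ee

The last sum vanishes. To see this, put $T_a=e_it_a$ and differentiate the statement that $e_i$ is isometric. The symmetric part of the bilinear form $g(e_i\,\cdot\,,de_i\,\cdot\,)$ is then $-\frac12\,dg(e_i\,\cdot\,,e_i\,\cdot\,)$. Its antisymmetric part defines an $\R^3$-valued one-form $\xi_i$. As $\rho$ is constant, $\xi_i$ is the same for all lifts of a cell. We obtain
\be
\omega_{ij}+\xi_i\cdot n_{ij}=g(T_2,dT_1)+\tfrac12\,dg(T_1,T_2).
\ee
Exchanging $i$ and $j$ keeps $T_1$ and reverses $T_2$, so the right-hand side changes sign. Therefore
\be
\sum_{f=ij}A_f(\omega_{ij}+\omega_{ji})=-\sum_i\xi_i\cdot\sum_jA_{ij}n_{ij}=0
\ee
by the Gau\ss\ constraint. This completes Result 1. Edge lengths were not used, so $\gamma$ drops out even where the shapes do not match.

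\subsection{Areas as coordinates}
\label{areas}

The form $\sum_fdA_f\wedge d\theta_f$ has twice the rank of the area map $\cA\to\R^F_{>0}$. We study this map through \eqref{S}.

\begin{description}
\item[Hyperbolic $M$.] The distance between two points moving along geodesics is a convex function of time. Its second derivative is positive unless both velocities are tangent to the segment joining the points. The edges at a vertex of $\Delta$ span the tangent space, so the Hessian of $S_A$ is positive definite at every point of $\cA$. As $S_A$ is convex, that point is its only critical point. The area map is therefore injective, and it is a local diffeomorphism by the implicit function theorem.\footnote{The use of convexity is modelled on Colin de Verdi\`ere's treatment of geodesic triangulations of surfaces \cite{CdV}.}

\item[Flat $M$.] Fix the flat metric. Again $S_A$ is convex. Its second variation vanishes only if every edge keeps its direction. Each tetrahedron then changes by a homothety, and adjacent tetrahedra have the same ratio. Thus $\delta p_i=c\,p_i+a$. Equivariance forces $c=0$ and makes $a$ an invariant translation, which is a gauge direction. As before, the areas and the flat metric modulo scale identify $\cA$ with an open set. The $s-1$ moduli are the null directions of $d\Theta$.

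\item[Spherical $M$.] Convexity fails, and already for the 4-simplex the areas do not determine the shape uniquely \cite{Gai,AsB}. Appendix \ref{app} shows that the area map is nevertheless an immersion on a dense open subset of $\cA$, and also on a dense open subset of $\cR$.
\end{description}

This proves Result 2. Wherever the areas are coordinates, the Dirac brackets are those of canonical pairs $(A_f,\theta_f)$.

\subsection{Relation to Regge geometries}
\label{regge}

At a point of $\cR$ every edge has a well-defined vector in $V$, and these vectors close around each face. We can integrate them to positions $y_\sigma\in V$ for the vertices of the universal cover. These obey
\be\label{supp}
N_i(y_\sigma)=h_i\quad\text{for }\sigma\ni i,\qquad y_{\eta\sigma}=\rho(\eta)\,y_\sigma+\tau(\eta)\quad\text{for }\eta\in G,
\ee
where $\tau$ belongs to the space $Z^1(G,V)$ of cocycles.

Conversely, choose $\tau$, and choose $h_i$ for one lift of each cell. Then \eqref{supp} fixes all the $y_\sigma$, and $y_{\sigma'}-y_\sigma=\ell\,u_l$ along each edge $ijk$, with $\ell$ linear in $(\tau,h)$. Suppose all the $\ell$ are positive. The function equal to $y_\sigma$ on the cone of $\sigma$ is then strictly convex across every wall. So each cell is a convex polyhedron of the required type, and we have a point of $\cR$.

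The cells form a locally convex hypersurface in the flat space $(V,g)$. For finite $G$ the cones fill $V^*$, and this hypersurface bounds a convex polytope.

Removing common translations, the Regge geometries with given $(N,g)$ form an open cone in a vector space of dimension $C-4+\dim Z^1(G,V)$. This dimension is constant, and the edge lengths are smooth functions on $\cA$, so $\cR$ is a submanifold. Comparing with the rank $F-3C+\lambda$ found in Section \ref{dimension} gives
\be\label{codim}
\operatorname{codim}\cR=F-4C+4+\lambda-\dim Z^1(G,V).
\ee
In particular:
\begin{center}
\begin{tabular}{l|c|c}
$M$ & $\dim\cA$ & $\dim\cR$\\ \hline
$S^3$ & $F$ & $4C-10$\\
$S^3/G$ with $G\neq1$ & $F$ & $4C-\lambda$\\
hyperbolic & $F$ & $4C+\dim H^1(G,\R^{3,1})$
\end{tabular}
\end{center}

The length matching conditions cut out $\cR$ regularly. A tangent vector to $\cA$ that preserves them solves the linearised closure equations of the faces. These equations have constant rank in the lengths, so the vector is tangent to $\cR$. Near any Regge geometry one can therefore choose exactly \eqref{codim} of the length conditions as an irreducible completion of the constraints.

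If $M$ is not flat, the area map is generically an immersion on $\cR$ by Section \ref{areas}. In coordinates $q^a$ on $\cR$, the two-form becomes $\sum_adq^a\wedge d\pi_a$, with independent momenta $\pi_a=\sum_f\theta_f\,\partial A_f/\partial q^a$. Its rank is $2\dim\cR$, which completes Result 3.

\vspace{0.3cm}

To finish Result 4 we need two theorems on triangulated closed connected 3-manifolds with $C$ vertices and $F$ edges. Walkup \cite{Walkup} proved that $F-4C+10\ge0$, with equality only for stacked spheres. Murai and Novik \cite{MN} proved that $F-4C+10\ge10\mu$, where $\mu$ is the least number of generators of $G$.

If $G$ is trivial, \eqref{codim} equals $F-4C+10$, which is positive unless $\Delta$ is stacked. Otherwise we use $\dim Z^1(G,V)\le4\mu$ to get
\be
\operatorname{codim}\cR\ge6(\mu-1)+\lambda .
\ee
This is positive for $\mu\ge2$. If $\mu=1$, then $G$ is finite cyclic by Section \ref{three}. It lies in a maximal torus of $\SO(4)$, so $\lambda\ge2$ and the bound is again positive. Thus, unless $\Delta$ is a stacked sphere, $\cR$ is nowhere dense in $\cA$. Together with Section \ref{suff}, this proves Result 4.

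\subsection{Worked examples}

For the boundary of a 4-simplex, $C=5$ and $F=10$. Then $\cA=\cR$, and we recover the 20-dimensional phase space of \cite{DR2}.

For the hypercube, $C=8$ and $F=24$. The constraints leave a phase space of dimension 48. Two further conditions enforce shape matching, and the reduction then leaves 44 dimensions. For the 120-cell, $C=120$ and $F=720$, and 250 further conditions are needed.

These numbers confirm the estimates of \cite{AB}. They also amend the table in \cite{DFSS}, which assigns to Regge geometries one parameter per edge, or 32 for the hypercube. On a simple complex the edge lengths are not independent, and the correct number is 22.

Finally, every spherical, flat or hyperbolic $M$ has a simple complex with solutions. Take the Voronoi decomposition of a sufficiently dense generic finite set, and let $N_i$ be the lifts of its points. In the flat case the Voronoi cells themselves give a Regge geometry. In the other cases, regard the $N_i$ as unit covectors and take the facets of $\{y:N_i(y)\le1\}$ in Euclidean space, or of $\{y:N_i(y)\le-1\}$ in Minkowski space. Radial projection identifies these facets with the Voronoi cells.

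\section{Folded configurations}
\label{fold}

Suppose that $g$ is Lorentzian or degenerate, and that the signs $\varepsilon_i$ defined by $N_i\in\Omega_{\varepsilon_i}$ are not all equal. This happens, for example, on the boundary of a Lorentzian 4-simplex with spacelike tetrahedra. We must show that $\dev$ is a homeomorphism onto $S^3$. After passing to a cover of degree at most two, we may assume that $G$ preserves the signs.

\begin{description}
\item[Step 1: the fold consists of spheres.] Let $\phi_i,\phi_j,\phi_k$ be the interior dihedral angles at an edge $ijk$. Consider the Gram matrix of the three inward face vectors of Section \ref{unfold}. Its off-diagonal entries are the cosines of these angles, and its determinant is
\be
\sin^2\phi_i\sin^2\phi_k-(\cos\phi_i\cos\phi_k-\cos\phi_j)^2\le0 .
\ee
The expression in brackets is the $ik$ entry of the adjugate matrix, and its sign is $\varepsilon_i\varepsilon_k$. In the Lorentzian case this follows by computing $g^{-1}(N_i,N_k)$. In the degenerate case it holds because the adjugate is a positive multiple of $zz^T$, where $z$ spans the kernel.

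So $\varepsilon_i\ne\varepsilon_k$ implies $\phi_j\le|\phi_i-\phi_k|$. If $\varepsilon_i=\varepsilon_j\ne\varepsilon_k$, we also have $\phi_i\le|\phi_j-\phi_k|$. The two inequalities together force
\be\label{convex}
\phi_i+\phi_j\le\phi_k<\pi .
\ee

The faces between cells of opposite sign form a closed two-sided surface. At each of its vertices three or four faces meet. Three faces bound the corner of a single convex cell. Four faces bound the union of two corners, which is a convex corner by \eqref{convex}. In either case the face angles add up to less than $2\pi$. By the Gau\ss--Bonnet formula, every component of the surface is a sphere.

A simplex of $\Delta$ with both signs is the join of its positive and negative faces. Each segment of the join crosses $\partial\Omega_+$ once and $\partial\Omega_-$ once. The surfaces $\dev^{-1}(\partial\Omega_\pm)$ are thus parallel copies of the lifted fold, and they coincide if $g$ is degenerate. Each component $\Sigma$ of $\dev^{-1}(\partial\Omega_+)$ is a sphere that covers $\partial\Omega_+$, and so maps onto it homeomorphically.

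\item[Step 2: collars.] Represent $\Omega_+$ as a round ball in $\R^3$, or as all of $\R^3$. A \emph{collar} of $\Sigma$ is the image of a section of $\dev$ over $\Omega_+\setminus D$ that ends on $\Sigma$, where $D\subset\Omega_+$ is compact and convex. Collars exist because $\dev$ is injective near $\Sigma$, and $G$ maps collars to collars.

The complement in $\Omega_+$ of two compact convex sets is connected. Two sections that agree at one point of a connected set agree on all of it. Hence collars of different spheres are disjoint.

Among the collars of $\Sigma$ for which $D$ is a closed ball centred at the origin, let $E$ be the largest. We allow the ball to be a point. We claim that $E$ is relatively compact.

If it is not, there are $x_n\in E$ and distinct $\eta_n\in G$ such that $\eta_nx_n$ converges to some $x$. The stabiliser of $\Sigma$ is finite, so we may take the spheres $\eta_n\Sigma$ to be distinct and the collars $\eta_nE$ to be disjoint. The point $x$ cannot lie over $\partial\Omega_+$, since the collar of the sphere through $x$ would meet infinitely many $\eta_nE$.

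So a neighbourhood of $x$ maps homeomorphically onto a round ball $O\subset\Omega_+$ centred at $\dev(x)$. Choose an open half-space that contains $\dev(\eta_nx_n)$ and misses the convex set $\eta_nD$. Its intersection with $O$ is connected, and so lifts into $\eta_nE$. For large $n$ these disjoint sets each fill more than a third of $O$. This is impossible, and the claim follows.

\item[Step 3: filling the spheres.] By relative compactness, the section over $\Omega_+\setminus D$ has a limit point over each point of $\partial D$. A local inverse of $\dev$ at that limit point agrees with the section outside $D$, so the section extends continuously to $\partial D$. The map $\dev$ is injective on the resulting compact set, and hence on a neighbourhood of it. If $D$ had positive radius, we could therefore shrink it. So $D$ is a point and $\Sigma$ bounds a ball.

The same argument applies to the parallel sphere over $\partial\Omega_-$. The two balls and the product region between them form a closed manifold, which must be all of $\widetilde M$. Thus $\widetilde M$ is compact, and $\dev$ is a covering of $S^3$. It is therefore a homeomorphism.
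\end{description}

Folded configurations do not form separate components of $\cA$. Since $G$ is finite, $g$ can be deformed linearly to an invariant positive definite form while $N$ and $B$ are held fixed. This preserves admissibility, and by Section \ref{regge} it also preserves shape matching.

\section{Discussion}
\label{disc}

Two features of the 4-simplex analysis in \cite{DR2} have different fates on polyhedral complexes. The phase space of areas and dihedral angles, with no dependence on the Barbero--Immirzi parameter, persists on every simple complex that admits solutions. Automatic shape matching persists only on the duals of stacked spheres. Elsewhere, \eqref{codim} gives the exact number of missing constraints.

Supplying the missing constraints does not give a general discrete 3-metric. On a simple complex, the Regge geometries with flat faces are all locally convex hypersurfaces of a flat space. They are fixed by the normals, one support number per cell and finitely many global moduli. The angles $\theta_f$ remain free, since no dynamics has been imposed. A model that imposes the secondary constraints strongly and aims at arbitrary spatial metrics must therefore use complexes that are not simple, or relax the flatness of faces or cells.

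For complexes that are not simple we have only the sufficient criterion of Section \ref{suff}, and we do not know whether it is necessary. We have also not determined the rank of the area map on $\cR$ for flat $M$, nor treated configurations in which the polyhedra change their combinatorial type.

\appendix

\section{The area map on spherical manifolds}
\label{app}

Let $G$ be finite, and let $\mathcal Y$ be $\cA$ or $\cR$. The manifold $\mathcal Y$ and its area map are real analytic. By the end of Section \ref{fold}, every component contains an open set on which $g$ is positive definite. It therefore suffices to show that the area map is an immersion somewhere in every open subset of this Euclidean part.

There we may fix $g$ and take the $N_i$ to be unit vectors, with $C$ independent representatives. For the edge $f$ joining the representatives $i$ and $j$,
\be
c_f:=\cos d_f=\langle N_i,\rho(\eta_f)N_j\rangle
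\ee
for some $\eta_f\in G$. The argument below adapts the use of logarithmic branching in the theory of flexible polyhedra \cite{GI,Alex}, with areas in the role of edge lengths.

\vspace{0.3cm}

\noindent\emph{The areas satisfy no linear relation on an open subset of $\mathcal Y$.}
Write $A_f=w_f\sin d_f$, so that $B_{ij}$ is $w_f$ times the Hodge dual of $N_i\wedge N_j$, up to a global sign. Through any point of $\mathcal Y$ there is a family, parametrised by all nearby $N$, on which the $w_f$ are rational functions of $N$. For $\cA$, apply Cramer's rule to the constant rank system \eqref{clos}. For $\cR$, keep $(\tau,h)$ fixed in \eqref{supp}. The vertices, and hence the bi-vectors, are then rational in $N$.

Suppose that $\sum_fq_fw_f\sqrt{1-c_f^2}=0$ on such a family, with constants $q_f$. Continue this identity to complex unit vectors $N_i$, which range over a connected complex manifold. For a given $f$, put $\rho(\eta_f)N_j=N_i+v$, where $v\neq0$ is null and orthogonal to $N_i$. Then $c_f=1$ and $dc_f\neq0$. Since $\Delta$ is simplicial, every other edge involves a third representative. Choosing those generically, we have $c_e\ne\pm1$ for all $e\ne f$.

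A small loop around the hypersurface $c_f=1$ near this point reverses the sign of one square root only. Subtracting the two identities gives $q_fw_f=0$, so $q_f=0$.

There are countably many rational relations. By Baire's theorem, the points whose areas are linearly independent over $\mathbb Q$ are therefore dense in the Euclidean part of $\mathcal Y$.

\vspace{0.3cm}

\noindent\emph{Rationally independent areas occur at only finitely many Euclidean points.}
Fix such areas $A$. The corresponding configurations $N$ form a semi-algebraic set, which is a finite union of connected Nash manifolds \cite{BCR}. Consider an analytic algebraic arc in one of them. Along it $\sum_fA_f\,\dot d_f=0$, because each point is critical for \eqref{S}.

The functions $z_f=e^{\mathrm{i}d_f}$ are algebraic in the parameter of the arc. They extend to meromorphic functions on a compact Riemann surface, on which
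\be
\sum_fA_f\,\frac{dz_f}{z_f}=0 .
\ee
Taking the residue at any point $p$ gives $\sum_fA_f\,\mathrm{ord}_p(z_f)=0$. By rational independence all the orders vanish. So each $z_f$ has no poles and is constant.

The lengths $d_f$ therefore take finitely many values on the whole set. They determine the spherical tetrahedra, and hence the normals of each polyhedron up to rotation. Together with the areas, they determine the point of $\cA$.

\vspace{0.3cm}

Now suppose that the area map failed to be an immersion throughout some open set. On a smaller open set it would have constant rank and fibres of positive dimension. That set contains a point with rationally independent areas, whose fibre is finite. This contradiction completes the proof.

\begin{thebibliography}{99}
\bibitem{FS} L.~Freidel and S.~Speziale, \emph{Twisted geometries: a geometric parametrisation of SU(2) phase space}, arXiv:1001.2748.
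\bibitem{BDS} E.~Bianchi, P.~Don\`a and S.~Speziale, \emph{Polyhedra in loop quantum gravity}, Phys. Rev. D {\bf 83} (2011) 044035.
\bibitem{KKL} W.~Kami\'nski, M.~Kisielowski and J.~Lewandowski, \emph{Spin-foams for all loop quantum gravity}, Class. Quantum Grav. {\bf 27} (2010) 095006.
\bibitem{DR1} B.~Dittrich and J.~P.~Ryan, \emph{Phase space descriptions for simplicial 4d geometries}, arXiv:0807.2806.
\bibitem{DR2} B.~Dittrich and J.~P.~Ryan, \emph{Simplicity in simplicial phase space}, arXiv:1006.4295.
\bibitem{DS} B.~Dittrich and S.~Speziale, \emph{Area-angle variables for general relativity}, New J. Phys. {\bf 10} (2008) 083006.
\bibitem{DR3} B.~Dittrich and J.~P.~Ryan, \emph{On the role of the Barbero--Immirzi parameter in discrete quantum gravity}, arXiv:1209.4892.
\bibitem{AS} F.~Anz\`a and S.~Speziale, \emph{A note on the secondary simplicity constraints in loop quantum gravity}, arXiv:1409.0836.
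\bibitem{BS} B.~Bahr and S.~Steinhaus, \emph{Investigation of the spinfoam path integral with quantum cuboid intertwiners}, Phys. Rev. D {\bf 93} (2016) 104029.
\bibitem{DFSS} P.~Don\`a, M.~Fanizza, G.~Sarno and S.~Speziale, \emph{SU(2) graph invariants, Regge actions and polytopes}, arXiv:1708.01727.
\bibitem{DoS} P.~Don\`a and S.~Speziale, \emph{Asymptotics of lowest unitary SL(2,C) invariants on graphs}, arXiv:2007.09089.
\bibitem{BB} B.~Bahr and V.~Belov, \emph{On the volume simplicity constraint in the EPRL spin foam model}, arXiv:1710.06195.
\bibitem{AB} M.~Assanioussi and B.~Bahr, \emph{Hopf link volume simplicity constraints in spin foam models}, arXiv:2005.12004.
\bibitem{Luo} F.~Luo, \emph{Volume and angle structures on 3-manifolds}, arXiv:math/0504049.
\bibitem{Kalai} G.~Kalai, \emph{Rigidity and the lower bound theorem I}, Invent. Math. {\bf 88} (1987) 125.
\bibitem{Aur} F.~Aurenhammer, \emph{A criterion for the affine equivalence of cell complexes in $R^d$ and convex polyhedra in $R^{d+1}$}, Discrete Comput. Geom. {\bf 2} (1987) 49.
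\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press (2014).
\bibitem{Fried} D.~Fried, \emph{Closed similarity manifolds}, Comment. Math. Helv. {\bf 55} (1980) 576.
\bibitem{Ratcliffe} J.~G.~Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, 2nd ed., Springer (2006).
\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Comment rendre g\'eod\'esique une triangulation d'une surface?}, Enseign. Math. {\bf 37} (1991) 201.
\bibitem{Gai} A.~A.~Gaifullin, \emph{Volume of a simplex as a multivalued algebraic function of the areas of its two-faces}, arXiv:1310.3417.
\bibitem{AsB} S.~K.~Asante and T.~Brysiewicz, \emph{Solving the area-length systems in discrete gravity using homotopy continuation}, arXiv:2402.17080.
\bibitem{Walkup} D.~W.~Walkup, \emph{The lower bound conjecture for 3- and 4-manifolds}, Acta Math. {\bf 125} (1970) 75.
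\bibitem{MN} S.~Murai and I.~Novik, \emph{Face numbers and the fundamental group}, arXiv:1606.02550.
\bibitem{GI} A.~A.~Gaifullin and L.~S.~Ignashchenko, \emph{Dehn invariant and scissors congruence of flexible polyhedra}, Proc. Steklov Inst. Math. {\bf 302} (2018) 130.
\bibitem{Alex} V.~Alexandrov, \emph{A sufficient condition for a polyhedron to be rigid}, J. Geom. {\bf 110} (2019) 38.
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer (1998).
\end{thebibliography}

\end{document}
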